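# A short construction of first countable spaces without point-countable π-bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Soukup and Szentmiklóssy proved in ZFC that there are first countable, zero-dimensional Hausdorff spaces all of whose π-bases have large order. We give a short proof that needs no estimate of π-weight, density, spread or calibers. The space is the tree of all sequences of natural numbers of length less than κ⁺, and the argument is a single nested choice of open sets. The minimum order of a π-base of this space is exactly κ. The space is also linearly orderable.

## 1. Introduction

A *π-base* of a space $X$ is a family $\mathcal B$ of nonempty open sets such that every nonempty open set includes a member of $\mathcal B$. Its *order* is
$$\operatorname{ord}(\mathcal B)=\sup_{x\in X}\,|\{B\in\mathcal B:x\in B\}|,$$
and it is *point-countable* if its order is at most $\aleph_0$. The least order of a π-base of $X$ is denoted by $\pi sw(X)$. We work in ZFC.

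### Previous results

Tkachuk [4] asked whether every first countable Tychonoff space has a point-countable π-base. I know of two ZFC solutions.

**Juhász, Soukup and Szentmiklóssy.** The main theorem of [2] is that there is a first countable, zero-dimensional Hausdorff space $X$ with $\pi sw(X)\ge\aleph_\omega$. This is Theorem 2 of the arXiv version, whose numbering we follow. The journal version states the stronger form that $\pi sw(X)$ can be arbitrarily large.

The example for $\aleph_\omega$ is a topology on $\prod_n\omega_n$. Once the topological properties are checked, the proof has two parts. First, the π-weight exceeds $\aleph_\omega$, because the cofinality of $\prod_n\omega_n$ does. Second, for each $k<\omega$, among any $\aleph_{\omega+1}$ nonempty open sets there are $\aleph_k$ with a common point. This is shown by thinning the family twice and taking coordinatewise bounds.

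**Gorelic.** Example 3.1 of [1] uses a first countable generalized L-space of Todorčević, with spread $\beth_\omega$ and larger density. It then applies an inequality of Shapirovskii relating density, spread and the order of a π-base.

Both proofs rest on a gap between two global cardinal invariants, obtained at a singular cardinal of countable cofinality.

### What is new

Let $\kappa$ be an infinite cardinal, and let
$$X_\kappa=\omega^{<\kappa^+}$$
be the set of all sequences of natural numbers whose length is an ordinal less than $\kappa^+$. Write $t^\frown k$ for the sequence $t$ followed by the number $k$. The *cone* above $t$ is
$$[t]=\{x\in X_\kappa: x\text{ extends }t\},$$
where $t$ counts as an extension of itself. Give $X_\kappa$ the topology generated by the cones and their complements.

**Theorem.** *For every infinite cardinal $\kappa$, the space $X_\kappa$ is first countable, zero-dimensional and Hausdorff, and every π-base of $X_\kappa$ has $\kappa$ distinct members with a common point. Moreover, $\pi sw(X_\kappa)=\kappa$.*

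The case $\kappa=\aleph_\omega$ gives [2, Theorem 2], and letting $\kappa$ vary gives the journal form. The case $\kappa=\aleph_1$ already answers Tkachuk's question.

The topology is not new. It is the *fine wedge topology* of a tree, and its elementary properties, reproved below, are in Nyikos's survey [3, §2, Example 2]. The nested choice is the familiar one from Baire category arguments and closed forcing. What is new, to my knowledge, is the observation that together they prove the theorem, with the exact value of $\pi sw$ and the consequences in Section 3.

## 2. Proof of the theorem

**The topology.** The generating sets are clopen, so $X_\kappa$ is zero-dimensional. If $s\ne t$, then one of them, say $t$, does not extend the other. The clopen set $[s]$ then separates them, so $X_\kappa$ is Hausdorff.

The sets
$$U_n(t)=[t]\setminus\bigcup_{k<n}[t^\frown k]\qquad(n<\omega)$$
form a decreasing sequence of clopen neighbourhoods of $t$. To see that they are a local base, it suffices to find one inside each generating set that contains $t$.

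- If $t\in[s]$, then $U_0(t)\subseteq[s]$.
- If $t\notin[s]$, then either $s$ and $t$ are incomparable and $U_0(t)$ misses $[s]$, or $s$ extends some $t^\frown k$ and $U_{k+1}(t)$ misses $[s]$.

Thus $X_\kappa$ is first countable. Since $[t^\frown n]\subseteq U_n(t)$, every nonempty open set includes a cone.

**The lower bound.** Let $\mathcal B$ be a π-base. We choose points $t_\alpha$ for $\alpha\le\kappa$, each extending the earlier ones. Let $t_0$ be the empty sequence. Given $t_\alpha$ with $\alpha<\kappa$, choose first $B_\alpha\in\mathcal B$ and then $t_{\alpha+1}$ so that
$$[t_\alpha{}^\frown 0]\ \supseteq\ B_\alpha\ \supseteq\ [t_{\alpha+1}].$$
At a limit ordinal $\delta\le\kappa$, put $t_\delta=\bigcup_{\alpha<\delta}t_\alpha$. Its length is the supremum of at most $\kappa$ ordinals below $\kappa^+$, so $t_\delta\in X_\kappa$.

The point $t_\kappa$ extends every $t_{\alpha+1}$, so it belongs to every $B_\alpha$. These sets are distinct, because $t_\beta\in B_\alpha\setminus B_\beta$ whenever $\alpha<\beta<\kappa$.

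**The upper bound.** The cones form a π-base. Its order is at most $\kappa$, because each point has at most $\kappa$ initial segments. ∎

**Comparison.** The two paragraphs of the lower bound replace the cofinality estimate, the passage from cofinality to π-weight, and the caliber argument of [2]. The only fact about cardinals that they use is the regularity of $\kappa^+$.

So little is needed because the two requirements on the space are met independently. First countability depends only on the number of immediate successors of a node, since cones are open even at limit levels. The order of a π-base is forced up by the length of the chains whose unions stay in the tree.

## 3. Ordered examples and small examples

This section is not needed for the theorem.

A *GO-space* is a subspace of a linearly ordered topological space. In [2, Theorem 7], a first countable GO-space of cardinality $\kappa^+$ with $\pi sw=\kappa$ is constructed assuming that there is a $\kappa$-Suslin line. The remark following that theorem leaves open the possibility of a ZFC example of a first countable GO-space without a point-countable π-base.

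Our space is such an example when $\kappa$ is uncountable. Nyikos [3] notes that full $\omega$-ary trees of limit height are orderable in the fine wedge topology. We include a proof for $X_\kappa$.

**Proposition.** *The topology of $X_\kappa$ is the order topology of a linear order.*

*Proof.* Put $a_k=(-1)^k/(k+1)$. For $t\in X_\kappa$, define $\hat t:\kappa^+\to\mathbb R$ by
$$\hat t(\xi)=\begin{cases}a_{t(\xi)}&\text{if }\xi\in\operatorname{dom}t,\\ 0&\text{otherwise.}\end{cases}$$
The $a_k$ are distinct and nonzero, so $t\mapsto\hat t$ is injective. Order $X_\kappa$ by comparing the functions $\hat t$ lexicographically.

Let $t$ have length $\alpha$, and let $I_n(t)$ be the open interval with left endpoint $t^\frown(2n+1)$ and right endpoint $t^\frown(2n)$. We claim that
$$U_{2n+2}(t)\subseteq I_n(t)\subseteq U_{2n}(t).$$
If $x\in U_{2n+2}(t)$, then $\hat x$ agrees with $\hat t$ below $\alpha$ and $|\hat x(\alpha)|\le 1/(2n+3)$. Hence $a_{2n+1}<\hat x(\alpha)<a_{2n}$, and $x\in I_n(t)$. If $x\in I_n(t)$, then $\hat x$ agrees with $\hat t$ below $\alpha$, since this holds for both endpoints, and $|\hat x(\alpha)|\le1/(2n+1)$. Hence $x$ extends $t$, and either $x=t$ or $x(\alpha)\ge2n$. This proves the claim.

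Since $t\in I_n(t)$, the second inclusion shows that every open set of $X_\kappa$ is open in the order topology. Conversely, let $t$ lie in an open ray with endpoint $y$. Choose $n$ with $y\notin U_{2n}(t)$. The interval $I_n(t)$ contains $t$ and misses $y$, so it is included in the ray. By the first inclusion, so is $U_{2n+2}(t)$. Thus open rays are open in $X_\kappa$. ∎

Since $2^\kappa\le|X_\kappa|\le\kappa^+\cdot2^\kappa=2^\kappa$, we obtain the following.

**Corollary.** *For every infinite cardinal $\kappa$, there is a first countable, zero-dimensional linearly ordered topological space of cardinality $2^\kappa$ with $\pi sw=\kappa$. In particular, there is one of cardinality $2^{\aleph_1}$ with no point-countable π-base.*

So if $2^\kappa=\kappa^+$, the full conclusion of [2, Theorem 7] holds without assuming a Suslin line.

Problem 4 of [2] asks for a ZFC example of a first countable Tychonoff space of cardinality less than $\aleph_\omega$ with no point-countable π-base. The corollary gives such a space whenever $2^{\aleph_1}<\aleph_\omega$, though it does not settle that problem in ZFC. The further results of [2], such as the subspace of cardinality $\aleph_{\omega+1}$ and the consistent hereditarily Lindelöf examples, are separate from its main theorem and are not treated here.

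## References

[1] I. Gorelic, *Orders of π-bases*, arXiv:0801.0170.

[2] I. Juhász, L. Soukup and Z. Szentmiklóssy, *First countable spaces without point-countable π-bases*, Fund. Math. **196** (2007), 139–149; arXiv:math/0703728.

[3] P. J. Nyikos, *Various topologies on trees*, in: Proceedings of the Tennessee Topology Conference (P. R. Misra and M. Rajagopalan, eds.), World Scientific, 1997, 167–198; arXiv:math/0412554.

[4] V. V. Tkachuk, *Point-countable π-bases in first countable and similar spaces*, Fund. Math. **186** (2005), 55–69.
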